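# SHARP ESTABLISHMENT PROBABILITIES FOR GENERALIZED URN MODELS

Claude

*Autonomous unpublished manuscript*

Generalized Pólya urns describe founding populations of interacting genotypes. If the mean limit ODE has an attractor on which every invariant measure has a positive growth rate, then $M$ founders in its basin are known to fail with probability $O(1/M)$. We improve this bound to the optimal order $e^{-cM}$ and show that the hypothesis is necessary for an exponential bound. For nondegenerate urns with a hyperbolic attractor, we remove the hypothesis. Unless all growth rates vanish, establishment is possible exactly when the growth rate of the Sinai–Ruelle–Bowen measure is positive. The failure probability, averaged over initial compositions, is then $e^{-\Theta(M)}$, $e^{-\Theta(\sqrt M)}$ or $\Theta(M^{-\theta})$, where $\theta$ is a zero of a pressure function. When there is one unstable direction, we determine the power law at every initial composition near the attractor. A smooth example shows that, without hyperbolicity, establishment can be impossible although almost every solution of the ODE grows exponentially.

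**1. Introduction.** A newly founded population may die out by chance even when it is capable of growing. If its members interact, its size and composition are coupled. The composition determines the growth rate, and the size determines the strength of the random drift in composition. When can such a population become established? How quickly does the risk of failure fall with the number $M$ of founders? How much does their composition matter?

Schreiber [13] introduced urn models for this situation and related them to a mean limit ordinary differential equation (ODE). Benaïm, Schreiber and Tarrès ([1], Theorem 7) considered an attractor on which the expected growth rate $f$ is everywhere positive. They proved that linear growth and convergence to the attractor occur with probability at least $1-K/M$. Faure and Schreiber [4] only required the time averages of $f$ to be positive along every orbit. Their proof also gives $1-K/M$, with a conclusion weaker than linear growth. They ruled out establishment when all time averages are negative. Neither result applies to a chaotic attractor that contains both growing and declining orbits.

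Sections 2 and 3 describe the models and approximate them over bounded times. Let $\lambda_-$ be the least mean of $f$ over the invariant measures on the attractor. In Section 4 we show that $\lambda_->0$ implies linear growth with probability at least $1-Ce^{-cM}$, with no further assumptions. If the urn is nondegenerate and can go extinct, this bound is optimal and fails whenever $\lambda_-\le0$.

Sections 5 to 7 concern nondegenerate urns with a hyperbolic attractor. Let $\lambda$ be the mean of $f$ under the Sinai–Ruelle–Bowen (SRB) measure. Section 5 estimates, up to constant factors, the probability that the urn follows a given family of orbits. In Section 6 we deduce that for $\lambda>0$ the failure probability, averaged over compositions, is
$$e^{-\Theta(M)}\ \text{ if }\lambda_->0,\qquad e^{-\Theta(\sqrt M)}\ \text{ if }\lambda_-=0,\qquad \Theta(M^{-\theta})\ \text{ if }\lambda_-<0 .$$
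In the last case, with one unstable direction, we find the failure probability of each initial state up to logarithmic factors. The worst, average and typical compositions have three different exponents. We do not obtain this pointwise formula in higher unstable dimension. In Section 7 we prove that $\lambda>0$ is necessary and sufficient for establishment unless all invariant measures have zero growth rate. We then disprove the natural extension of this criterion to arbitrary attractors.

Grey and Lu [7] found the same three orders of decay for branching processes in an independent random environment. Keller [8] obtained tail exponents from zeros of pressure functions, and local exponents from ratios of Lyapunov exponents, for deterministic skew products. Here the environment is the population's own composition, and it is perturbed by a noise that increases as the population declines. Our main estimate adapts the volume lemma of Bowen and Ruelle [2] and Kifer's approach to random perturbations [9] to this feedback.

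**2. Generalized urn models.** For $y\in\mathbb R^k$ write $|y|=\sum|y^i|$, $\alpha(y)=\sum y^i$ and $\hat y=y/|y|$, with $\hat 0=0$. Let $\|\cdot\|$ be the Euclidean norm and $S_k$ the unit simplex. Let $z_n$ be a Markov chain on $\mathbb Z_+^k$ with kernel $\Pi$. Its composition is $x_n=\hat z_n$, with limit set $L(x_n)$. As in [1], we always assume:

(A1) There is an $m$ such that $|z_{n+1}-z_n|\le m$ for all $n$.

(A2) There are Lipschitz maps $p_w:S_k\to[0,1]$, $|w|\le m$, such that $\Pi(z,z+w)=p_w(\hat z)+O(1/|z|)$.

A point $x$ is *attainable* if $P[|z_n|\ge M\text{ and }x_n\in U\text{ for some }n]>0$ for every $M$ and every neighborhood $U$ of $x$.

The natural time scale is $\tau_n=\sum_{i<n}(|z_i|\vee1)^{-1}$, which diverges by (A1). Let $Z_t$ be the chain run in continuous time, with updates at rate $|z|\vee1$ in state $z$. The time of the $n$th update differs from $\tau_n$ by a martingale with predictable variation $\sum_{i<n}(|z_i|\vee1)^{-2}\le\tau_n$. The difference is therefore $o(\tau_n)$ almost surely, and it converges on the event of linear growth.

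The letters $c,C$ denote positive constants that may change from line to line. We write $a\asymp b$ if $cb\le a\le Cb$.

**3. Mean limit ODEs.** Define
$$f(x)=\sum_wp_w(x)\alpha(w),\qquad g(x)=\sum_wp_w(x)(w-x\alpha(w)).$$
Let $\phi_t$ be the flow of the mean limit ODE $\dot x=g(x)$, and let $F_t(x)=\int_0^tf(\phi_sx)\,ds$. Size and composition are described together by
$$\Phi_ty=|y|\,e^{F_t(\hat y)}\phi_t\hat y ,$$
the flow of the Lipschitz field $H(y)=|y|\sum_wp_w(\hat y)w$. We write $\Phi=\Phi_1$.

Throughout, $\mathcal A$ is an attractor of $\phi_t$, that is, a compact invariant set that uniformly attracts a neighborhood of itself. Its basin is $B(\mathcal A)$. For an invariant probability measure $\nu$ on $\mathcal A$, let $\lambda(\nu)=\int f\,d\nu$, and set $\lambda_-=\min_\nu\lambda(\nu)$. The event of *establishment* and the *failure probability* are
$$\mathcal C=\{|z_n|\to\infty,\ L(x_n)\subset\mathcal A\},\qquad q(z)=1-P_z[\mathcal C].$$
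Let $q_U(M)$ and $\bar q_U(M)$ be the maximum and the average of $q$ over the states with $|z|=M$ and $\hat z\in U$. Where indicated, we assume:

(A3) $\mathcal A\subset\operatorname{int}S_k$, the $p_w$ are $C^2$ near $\mathcal A$, and $\{w:p_w(x)>0\}$ spans $\mathbb R^k$ for every $x\in\mathcal A$.

(A4) The state $0$ is absorbing, and $\inf_{z\ne0}P_z[|z_1|<|z|]>0$.

The spanning condition is the nondegeneracy condition of [1]. Assumption (A4) is used only for lower bounds on $q$, through its consequence $q(z)\ge e^{-C|z|}$.

The next two lemmas are quantitative forms of the limit theorems of Kurtz [10].

LEMMA 1. *For each $T>0$ there are $c,C$ such that*
$$P_z\Big[\sup_{t\le T}|Z_t-\Phi_tz|>\rho|z|\Big]\le Ce^{-c\rho^2|z|},\qquad0<\rho\le1 .$$
*Moreover, $\mathcal C$ occurs almost surely on the event that $\hat Z_{jT}$, $j\in\mathbb N$, stays in a compact subset of $B(\mathcal A)$ and $\sum_j|Z_{jT}|^{-1}<\infty$.*

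PROOF. We have $Z_t=z+\int_0^tH(Z_s)\,ds+O(t)+\mathsf M_t$, where $\mathsf M$ is a martingale with bounded jumps. Until the deviation exceeds $|z|$, its predictable variation is $O(|z|)$. The inequalities of Gronwall and Freedman give the bound.

On the stated event, apply the bound with $\rho=|z|^{-1/4}$ and use the conditional Borel–Cantelli lemma. The relative deviation from the flow on $[jT,(j+1)T]$ tends to zero. The same then holds on any fixed number of consecutive intervals. Uniform attraction gives $\mathcal C$. □

Fix $\gamma=1/((2k+8)(k+1))$, and let $\omega$ be a standard normal vector in $\mathbb R^k$.

LEMMA 2. *Assume* (A3). *For $\hat y$ near $\mathcal A$ there are invertible matrices $\sigma(y)$, of class $C^1$ and homogeneous of degree $1/2$ in $y$, with the following property. If $\hat z$ is near $\mathcal A$ and $Q$ is a cube of side at most $|z|^{1/2}$, then*
$$\big|P_z[Z_1\in Q]-P[\Phi z+\sigma(z)\omega\in Q]\big|\le C|z|^{-(k+1)\gamma}.$$

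PROOF. Let $N=|z|$, $y_t=\Phi_tz$, $L_t=D\Phi_{1-t}(y_t)$ and $\Gamma(y)=|y|\sum p_w(\hat y)ww^{\mathsf T}$. Let $\sigma(z)$ be the square root of the positive definite matrix $\int_0^1L_t\Gamma(y_t)L_t^{\mathsf T}dt$.

Stop the process when $|Z_t-y_t|$ exceeds a small multiple of $N$. By Lemma 1 this has probability $O(e^{-cN})$, and the stopped deviation has second moment $O(N)$. Since $D^2H=O(1/N)$, variation of constants shows that, if the process is not stopped, $Z_1-y_1$ equals $\int_0^1L_t\,d\mathsf M_t$ up to an error of mean size $O(1)$. Also
$$d\langle\mathsf M\rangle_t=\big(\Gamma(y_t)+O(1+|Z_t-y_t|)\big)dt.$$
Apply Itô's formula to $\exp(i\xi\cdot N^{-1/2}\int_0^tL_s\,d\mathsf M_s)$. It follows that the characteristic functions of $N^{-1/2}(Z_1-y_1)$ and $N^{-1/2}\sigma(z)\omega$ differ by at most $C(1+\|\xi\|)^3N^{-1/2}$.

Place the indicator of the rescaled cube between two smooth functions $\psi$ that differ only within distance $h$ of its boundary. They can be chosen with Fourier transforms satisfying $\int|\widetilde\psi|(1+\|\xi\|)^3d\xi\le Ch^{-k-3}$. The error is then at most $C(h+h^{-k-3}N^{-1/2})$. Take $h=N^{-1/(2k+8)}$. □

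For an integer $t$, *step* $t$ is the passage from $Z_t$ to $Z_{t+1}$. With $N=|Z_t|$, its *error* is $|Z_{t+1}-\Phi Z_t|/N$. The step is *regular* if its error is at most $N^{-1/2}\log N$, and *tame* if its error is at most $c_0N^{-1/2}\sqrt{\log N}$. Here $c_0$ is so small that a tame step near $\mathcal A$ satisfies
$$\|\sigma(Z_t)^{-1}(Z_{t+1}-\Phi Z_t)\|\le\tfrac14\sqrt{\gamma\log N}.$$
By Lemma 1, we can fix $\varepsilon\in(0,\gamma/8)$ such that, given the past,
$$P[\text{step }t\text{ is not regular}]\le Ce^{-c\log^2N},\qquad P[\text{step }t\text{ is not tame}]\le CN^{-\varepsilon}.\tag{1}$$
We put $\ell_M=(\log M)^{4/\varepsilon}$.

We also use a well-known fact about extremal orbits (compare [11]).

LEMMA 3. *If $\psi$ is continuous on $\mathcal A$ and $\min_\nu\int\psi\,d\nu\le0$, then some $x\in\mathcal A$ satisfies $\int_0^t\psi(\phi_sx)\,ds\le0$ for all $t\ge0$.*

PROOF. Otherwise compactness gives $c,T>0$ such that, from every point, the integral reaches $c$ by time $T$. Concatenating such segments shows that every invariant mean is at least $c/T$. □

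**4. Growth and convergence with positive probability.** Our first theorem holds for arbitrary attractors.

THEOREM 1. *Let $U$ be an open set with closure in $B(\mathcal A)$.*

(a) *If $\lambda_->0$, then for all $M$,*
$$P\Big[\mathcal C\cap\Big\{\liminf_{n\to\infty}\frac{|z_n|}n>0\Big\}\Big]\ge(1-Ce^{-cM})\,P[|z_n|\ge M\text{ and }x_n\in U\text{ for some }n].$$

(b) *Assume* (A3), (A4) *and $\mathcal A\subset U$. For large $M$, $q_U(M)$ is at least $e^{-CM}$ if $\lambda_->0$, at least $e^{-C\sqrt M}$ if $\lambda_-=0$, and at least $M^{-C}$ if $\lambda_-<0$.*

REMARK. The condition $\lambda_->0$ is equivalent to the hypothesis of [4]. If $\min_{\mathcal A}f>0$, then Proposition 1 of [1] gives $\liminf|z_n|/n\ge\min_{\mathcal A}f$ on $\mathcal C$. Thus (a) contains Theorem 7 of [1].

PROOF OF THEOREM 1. (a) Let $V\subset B(\mathcal A)$ be a compact neighborhood of $\mathcal A$ containing $U$. Limits of empirical measures of long orbit segments starting in $V$ are invariant measures on $\mathcal A$. Hence there is a $T$ such that $\phi_TV\subset\operatorname{int}V$ and $F_T\ge\log3$ on $V$.

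Start from a state with $|z|\ge M$ and $\hat z\in U$. By Lemma 1, with probability at least $1-C\sum_{j\ge0}e^{-c2^jM}$,
$$\hat Z_{jT}\in V\quad\text{and}\quad|Z_{(j+1)T}|\ge2|Z_{jT}|\quad\text{for all }j.$$
On this event $\mathcal C$ occurs. By Lemma 1, a Poisson tail bound and the Borel–Cantelli lemma, for large $j$ the sizes during $[jT,(j+1)T]$ are $\asymp|Z_{jT}|$, and the number of updates in this interval is at most $C|Z_{jT}|$. Since $\sum_{i\le j}|Z_{iT}|\le2|Z_{jT}|$, growth is linear. The strong Markov property completes the proof.

(b) The first bound follows from (A4). If $\lambda_-\le0$, Lemma 3 gives $x\in\mathcal A$ with $F_t(x)\le\lambda_-t$ for all $t$. Define
$$y_t=(\sqrt M-t)^2e^{F_t(x)}\phi_tx .$$
Fix a large $N_0$. As long as $|y_t|\ge N_0$, the inequality $F_t(x)\le0$ gives $|y_{t+1}-\Phi y_t|\le C|y_t|^{1/2}$. By Lemma 2, the property $|Z_t-y_t|\le|y_t|^{1/2}$ therefore passes from $t$ to $t+1$ with conditional probability at least $c$.

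The size $|y_t|$ falls below $N_0$ within $\sqrt M$ steps, and within $C\log M$ steps if $\lambda_-<0$. From a state of bounded size, $q$ is bounded below by (A4). Starting from a lattice point of size $M$ nearest to $Mx$ gives both bounds. □

**5. Hyperbolic attractors.** Until Section 7.2, we assume (A3) and that $\mathcal A$ is a *hyperbolic attractor*. This means that $\mathcal A$ is transitive, contains no equilibrium, and has an invariant splitting into the flow direction, a uniformly contracted bundle $E^s$ and a uniformly expanded bundle $E^u$. We assume $d=\dim E^u\ge1$, and use adapted norms on the bundles. Define
$$J_t(x)=|\det D\phi_t|_{E^u_x}|,\qquad\chi(\nu)=\int\log J_1\,d\nu,$$
$$\Lambda(s)=\sup_\nu\{\operatorname{ent}(\nu)-\chi(\nu)-s\lambda(\nu)\},$$
where $\operatorname{ent}$ denotes entropy. For $x\in\mathcal A$ and an integer $T\geq 0$, let
$$B_T(x,\delta)=\{x'\in\mathcal A:|\phi_tx'-\phi_tx|<\delta\text{ for }t=0,\dots,T\}.$$
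We use the following classical results.

(H1) The supremum defining $\Lambda(s)$ is attained at a unique measure $\mu_s$, which is ergodic. The function $\Lambda$ is convex, $\Lambda(0)=0$ and $\Lambda'(s)=-\lambda(\mu_s)$. Lebesgue almost every orbit in $B(\mathcal A)$ is equidistributed with respect to the SRB measure $\mu=\mu_0$ [2, 5]. We write $\lambda=\lambda(\mu)$.

(H2) For each $s$ and each small $\delta$, uniformly in $x$ and $T$,
$$\mu_s(B_T(x,\delta))\asymp J_T(x)^{-1}e^{-sF_T(x)-T\Lambda(s)}.$$
For $x'\in B_T(x,\delta)$, we have $J_T(x')\asymp J_T(x)$ and $|F_T(x')-F_T(x)|\le C\delta$ [2, 5, 6]. Both (H1) and (H2) hold with any Lipschitz function in place of $f$.

(H3) For each $\delta$, every sufficiently accurate pseudo-orbit $(\xi_j)$ of $\phi_1$ that starts sufficiently near $\mathcal A$ satisfies $|\xi_j-\phi_{t_j}x|\le\delta$ for some $x\in\mathcal A$ and some times with $t_0=0$ and $|t_{j+1}-t_j-1|\le\delta$. Every orbit segment in $\mathcal A$ is $\delta$-shadowed by a periodic orbit whose period differs from the length of the segment by a bounded amount [5, 12].

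(H4) If $\lambda=0$ but $\lambda(\nu)\ne0$ for some $\nu$, then under $\mu$ the process $(T^{-1/2}F_{tT})_{0\le t\le1}$ converges in law to a nondegenerate Brownian motion [3].

5.1. *Weights of orbit segments.* A *segment* is a pair $(x,T)\in\mathcal A\times\mathbb Z_+$. Given an initial size $M$, its *sizes* are $n_t=Me^{F_t(x)}$ for integers $0\le t\le T$. Fix a small $\delta_0$. The *weight* of a family $\mathcal F$ of segments is
$$W(\mathcal F)=\mu\Big(\bigcup_{(x,T)\in\mathcal F}B_T(x,\delta_0)\Big).$$
Grouping terms by size shows that, for any numbers $n_t\ge\ell\ge1$,
$$\sum_tn_t^{-\varepsilon}>\eta\ \Longrightarrow\ \#\{t:n_t\le e^i\}\ge c\eta e^{\varepsilon i/2}\ \text{ for some integer }i\ge\log\ell.\tag{2}$$

LEMMA 4. *Let $\delta$ be small.*

(a) *Every family $\mathcal F$ has a subfamily $\{(x_i,T_i)\}$, called a $\delta$-net, such that the balls $B_{T_i}(x_i,\delta)$ are disjoint and each $(x,T)\in\mathcal F$ satisfies $T_i\le T$ and $x\in B_{T_i}(x_i,2\delta)$ for some $i$. Moreover, $W(\mathcal F)\asymp\sum_i1/J_{T_i}(x_i)$.*

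(b) *For each real $s$, $W(\mathcal F)\le C_s\sup_{(x,T)\in\mathcal F}e^{sF_T(x)+T\Lambda(s)}$.*

(c) *The segments $(x',T_0+T)$ with $x'\in B_{T_0}(x,\delta_0)$ and $(\phi_{T_0}x',T)\in\mathcal F$ have weight at most $CW(\mathcal F)/J_{T_0}(x)$.*

(d) *Suppose $\lambda>0$, $\theta>0$ and $\Lambda(\theta)\le0$. The segments having at least $j\ge1$ sizes $n_t\le\ell$ have weight at most $C(\ell/M)^\theta e^{-cj}$.*

(e) *Suppose in addition that $\Lambda(\theta)=0$. For each $\eta>0$ there are $\ell,c>0$ with the following property. If $N=Me^{F_{T_0}(x)}\ge2\ell$, then the segments $(x',T)$ with*
$$x'\in B_{T_0}(x,\delta),\qquad T\ge T_0,\qquad n_T\le\ell,\qquad\sum_{t=T_0}^Tn_t^{-\varepsilon}\le\eta$$
*have weight at least $cN^{-\theta}/J_{T_0}(x)$.*

PROOF. (a) For $T=0,1,\dots$ in turn, add a maximal collection of balls of length $T$ that are disjoint from each other and from those already chosen. The balls $B_{T_i}(x_i,3\delta_0)$ cover the union defining $W(\mathcal F)$. Now use (H2).

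(b) By (H2), $1/J_{T_i}(x_i)\asymp\mu_s(B_{T_i}(x_i,\delta))e^{sF_{T_i}(x_i)+T_i\Lambda(s)}$. Sum over a net.

(c) Take a net of $\mathcal F$. The balls of the segments associated with $(x_i,T_i)$ all lie in one ball of length $T_0+T_i$ and radius $7\delta_0$. Its measure is at most $C/(J_{T_0}(x)J_{T_i}(x_i))$.

(d) Convexity gives $\Lambda(\theta/2)<0$. If $\ell\ge M$, cut each segment at the $j$th time that $n_t\le\ell$, and apply (b) with $s=\theta/2$.

If $\ell<M$, cut each segment at the first such time. By (b), the resulting family has weight at most $C(\ell/M)^\theta$. Take a net of it. An original segment associated with $(x_i,T_i)$ has size at least $c\ell$ at time $T_i$, and has $j$ sizes at most $\ell$ from that time on. Apply (c) and the case already treated, and sum over $i$.

(e) Here $\lambda(\mu_\theta)=-\Lambda'(\theta)<0$. So $\mu_\theta$-almost every $x'\in B_{T_0}(x,\delta)$ has a first time $T\ge T_0$ with $n_T\le\ell$, and then $n_T\asymp\ell$. By (a) and (H2), these segments have weight at least
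$$c(\ell/M)^\theta\mu_\theta(B_{T_0}(x,\delta))\asymp(\ell/N)^\theta/J_{T_0}(x).$$
By (2), (c) and (d), those that violate the last condition have weight at most
$$\frac{CN^{-\theta}}{J_{T_0}(x)}\sum_{i\ge\log(c\ell)}e^{\theta i}\exp(-c\eta e^{\varepsilon i/2}).$$
For large $\ell$ this is less than half of the preceding bound. □

5.2. *Perturbed orbits.* For $x\in\mathcal A$, choose a section $\psi_x(u,v)$ transversal to the flow, with $\psi_x(0,0)=x$ and uniform $C^2$ bounds. We require that $D\psi_x(0,0)$ map the two factors isometrically onto $E^u_x$ and $E^s_x$. We also require that $\{v=0\}$ and $\{u=0\}$ parametrize the local strong unstable and stable manifolds.

Near a point $y$ with $\hat y=x$, use the chart
$$(u,v,h)\mapsto e^{h^2}\Phi_{h^1}\big(|y|\psi_x(u,v)\big),\qquad h=(h^1,h^2)\in\mathbb R^2,$$
with norm $\max(\|u\|,\|v\|,\|h\|)$. Distance in the chart is comparable to distance in $\mathbb R^k$ divided by $|y|$.

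The map $\Phi$ commutes with the flow and with dilations. In the charts at consecutive points of an orbit, it therefore has the form
$$(u,v,h)\mapsto\big(\mathsf a_t(u,v),\ \mathsf b_t(u,v),\ h+\beta_t(u,v)\big),$$
where $\mathsf a_t(0,v)=0$, $\mathsf b_t(u,0)=0$ and $\beta_t(0,0)=0$. Put $A_t=\partial_u\mathsf a_t(0,0)$, so that $J_T=\prod_{t<T}|\det A_t|$. Fix $\kappa<1$ larger than the suprema of $\|A_t^{-1}\|$ and $\|\partial_v\mathsf b_t(0,0)\|$. After rescaling $h$ by a constant, we may assume that $\|D\beta_t\|$ is much smaller than $1-\kappa$.

Consider a sequence within $\delta_0$ of the origins of the charts that obeys these maps up to errors $e_t$. If $\delta_0$ is small, then
$$\begin{gathered}\|u_t\|\le\kappa(\|u_{t+1}\|+e_t),\qquad\|v_{t+1}\|\le\kappa\|v_t\|+e_t,\\ \|h_{t+1}-h_t\|\le C(\|u_t\|+\|v_t\|)+e_t .\end{gathered}\tag{3}$$
Consequently,
$$\sum_{t\le T}(\|u_t\|+\|v_t\|)+\max_{t\le T}\|h_t-h_0\|\le C\Big(\|u_T\|+\|v_0\|+\sum_{t<T}e_t\Big).\tag{4}$$
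No bound on the dilation coordinate $h^2$ is needed for this.

We say that $y_0,\dots,y_T$ *follows* $(x,T)$ *within* $\delta$, at size $M$, if $|y_t-\Phi_t(Mx)|\le\delta n_t$ for all $t\le T$.

LEMMA 5. *For each $\delta>0$, if $\hat y_0$ is sufficiently near $\mathcal A$ and $\sum_{t<T}|y_{t+1}-\Phi y_t|/|y_t|$ is sufficiently small, then $y_0,\dots,y_T$ follows some segment within $\delta$ at size $|y_0|$. The thresholds do not depend on $T$.*

PROOF. Apply (H3) to $(\hat y_j)$ with an accuracy much smaller than $\delta$, and use the charts at the points $\Phi_{t_j}(|y_0|x)$. The form of $\Phi$ is unchanged if the flow coordinate $h^1_j$ is replaced by $h^1_j+t_j-j$. Hence (4) shows that $t_j-j$ and $h^2_j$ are uniformly small. □

LEMMA 6. *Let $\Psi_t$ be maps between the charts along a segment, with $\|\Psi_t-\Phi\|_{C^1}\le e_t$ and $\sum e_t$ small. Let $(v,h)=\zeta(u)$ be a $C^1$ graph of slope at most $1$ in the first chart. Let $\Delta(T,\delta)$ be the set of $u$ for which the orbit of $(u,\zeta(u))$ under $\Psi_0,\Psi_1,\dots$ stays within $\delta$ of the origins up to time $T$. Then*
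$$\operatorname{vol}\Delta(T,\delta_0)\le C/J_T,\qquad\operatorname{diam}\Delta(T,\delta_0)\le C\prod_{t<T}\|A_t^{-1}\| .$$
*For each $\delta\le\delta_0$ there are $\delta',c>0$ such that $\operatorname{vol}\Delta(T,\delta)\ge c/J_T$ whenever $\|\zeta(0)\|\le\delta'$ and $\sum e_t\le\delta'$.*

PROOF. Take two orbits starting in $\Delta(T,\delta_0)$. Let $d_t$ be $e_t$ plus the larger of their values of $\|u_t\|+\|v_t\|$. The $d_t$ are small, and $\sum d_t\le C$ by (4).

By induction, the difference of the $u$ coordinates dominates the other differences. Indeed, it is multiplied at each step by $A_t+O(d_t)$, while the other differences become at most $1+2\|D\beta_t\|+Cd_t$ times its previous size. The same holds for tangent vectors. Thus $u\mapsto u_T$ is injective on $\Delta(T,\delta_0)$, its Jacobian is $\asymp J_T$, and the diameter bound holds. This gives the upper bounds.

For the lower bound, it suffices to show that each $u^*$ with $\|u^*\|\le\delta'$ is a value of $u_T$ on $\Delta(T,\delta)$. Define bounds $U_t,V_t,H_t$ for the three coordinates by taking equality in (3), with $H_t$ increasing, $U_T=\delta'$ and $V_0=H_0=\delta'+U_0$. All of them are at most $C\delta'\le\delta$.

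On the compact convex set of sequences $w_t=(u_t,v_t,h_t)$ obeying these bounds, define a continuous map by
$$u'_T=u^*,\qquad u'_t=u_t+A_t^{-1}\big(u_{t+1}-\Psi^u_t(w_t)\big),$$
$$(v'_0,h'_0)=\zeta(u_0),\qquad(v'_{t+1},h'_{t+1})=\Psi_t^{v,h}(w_t).$$
We have $\|u'_t\|\le\|A_t^{-1}\|(U_{t+1}+e_t)+C\delta_0U_t\le U_t$, and the other bounds are preserved by construction. Brouwer's theorem gives a fixed point, which is the required orbit. □

5.3. *The probability of following a family.* A segment is *admissible* at size $M$ if $\sum_{t\le T}n_t^{-\varepsilon}\le\eta$, where $\eta$ is chosen below. Let $E(\mathcal F,\delta)$ be the event that $Z_0,\dots,Z_T$ follows some $(x,T)\in\mathcal F$ within $\delta$. The events $E^{\rm reg}$ and $E^{\rm tame}$ also require the steps before $T$ to be regular or tame, respectively.

PROPOSITION 1. *For every small $\delta$ there are $\eta>0$ and $\delta_1\in(0,\delta)$ such that the following hold, uniformly in $M$, in $z$ and in families $\mathcal F$ of admissible segments.*

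(a) $P_z[E^{\rm reg}(\mathcal F,\delta)]\le CM^{d/2}W(\mathcal F)$.

(b) *We have*
$$\sum_{|z|=M}P_z[E^{\rm reg}(\mathcal F,\delta)]\le CM^{k-1}W(\mathcal F),\qquad\sum_{|z|=M}P_z[E(\mathcal F,\delta)]\ge cM^{k-1}W(\mathcal F).$$

(c) *Let $s<T_0$, and suppose that every member of $\mathcal F$ has length at least $T_0$ and satisfies*
$$\prod_{s\le t<T_0}\|A_t^{-1}\|\le\frac1{\sqrt{n_s}\,\log n_s}.\tag{5}$$
*Let $\mathcal F_0$ be a family of segments of length $T_0$. Suppose that, for each $(x,T_0)\in\mathcal F_0$, the members of $\mathcal F$ starting in $B_{T_0}(x,\delta_1)$ have weight at least $p/J_{T_0}(x)$. Then*
$$P_z[E(\mathcal F,\delta)]\ge cp\,P_z[E^{\rm tame}(\mathcal F_0,\delta_1)].$$

PROOF. *Step 1: comparison with a smooth noise.* Fix an admissible segment $(x,T)$. For each $t$, partition $\mathbb R^k$ into cubes of side $n_t^{1/2-\gamma}$. Let $G$ be the standard normal density, put $R_t=\sqrt{\gamma\log n_t}$, and define
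$$\pi_t^+=(G+Cn_t^{-\gamma})\mathbf 1_{\{\|\omega\|\le C\log n_t\}},$$
$$\pi_t^0=(1+Cn_t^{-\varepsilon})G\,\mathbf 1_{\{\|\omega\|\le R_t/2\}},\qquad\pi_t^-=(1-Cn_t^{-\varepsilon})G\,\mathbf 1_{\{\|\omega\|\le R_t\}}.$$
Each has mass $1+O(n_t^{-\varepsilon})$. By admissibility, the products of these masses over $t$ are $\asymp1$.

Let $z$ and $y$ lie in the $t$th chart, with $|z-y|\le Cn_t^{1/2-\gamma}$. Let $Q$ be a cube of the next partition. The set $\Omega=\{\omega:\Phi y+\sigma(y)\omega\in Q\}$ has volume $\asymp n_t^{-k\gamma}$ and diameter $O(n_t^{-\gamma})$. Replacing $z$ by $y$ changes the rescaled normal density in Lemma 2 by $O(n_t^{-\gamma})$. Hence
$$P_z[Z_1\in Q]=\int_\Omega\big(G+O(n_t^{-\gamma})\big).$$
If $\Omega$ meets the ball of radius $R_t$, then $G\ge cn_t^{-\gamma/2}$ on $\Omega$. Therefore
$$P_z[Z_1\in Q,\text{ regular}]\le\int_\Omega\pi_t^+,\quad P_z[Z_1\in Q,\text{ tame}]\le\int_\Omega\pi_t^0,\quad P_z[Z_1\in Q]\ge\int_\Omega\pi_t^- .$$

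Let $Y_{t+1}=\Phi Y_t+\sigma(Y_t)\omega_t$, with $|Y_0-Z_0|\le C$. Let $\mathbf P^+,\mathbf P^0,\mathbf P^-$ be the product measures with the above densities for the $\omega_t$. The three inequalities hold for all pairs $z,y$ in a common cube, so they can be multiplied along any sequence of cubes and then summed.

It follows that $Z$ follows the segment within $\delta$, with regular or tame steps, with probability at most the $\mathbf P^+$ or $\mathbf P^0$ measure, respectively, of $Y$ following it within $2\delta$. Likewise, $Z$ follows it within $\delta$ with probability at least the $\mathbf P^-$ measure of $Y$ following it within $\delta/2$.

For fixed $\omega_t$ in the supports, the maps $y\mapsto\Phi y+\sigma(y)\omega_t$ satisfy the hypothesis of Lemma 6, with $e_t=Cn_t^{-1/2}\log n_t\le n_t^{-\varepsilon}$.

*Step 2: one segment.* In the chart, the density of $Y_1$ under $\pi^+_0$ is at most
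$$CM^{k/2}\Big(e^{-cM\|w-w_0\|^2}+M^{-\gamma}\mathbf 1_{\{\|w-w_0\|\le CM^{-1/2}\log M\}}\Big),$$
where $w_0$ represents $\Phi Y_0$. Its supremum over $u$ has integral at most $CM^{d/2}$ over $(v,h)$. Fix the later noises and apply Lemma 6 to the graphs on which $(v,h)$ is constant. This gives (a) with $1/J_T$ in place of the weight.

For (b), replace each lattice point by its fundamental cell in the hyperplane $|y|=M$. In the chart, before the rescaling of $h$, this hyperplane is $h^2=-F_{h^1}(\psi_x(u,v))$. Its surface measure is $\asymp M^{k-1}du\,dv\,dh^1$. For fixed $(v,h^1)$ it is a graph over $u$ of small slope. Fix all the noises, apply Lemma 6 and integrate. This gives both parts of (b) for one segment.

Next assume (5). We claim that, if $\delta_2$ is small compared with $\delta$,
$$P_z[E(\{(x,T)\},\delta)]\ge c\,\frac{J_{T_0}}{J_T}\,P_z[E^{\rm tame}(\{(x,T_0)\},\delta_2)].\tag{6}$$
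By Step 1, it suffices to compare the corresponding events for $Y$. Since $\pi^0_t\le(1+Cn_t^{-\varepsilon})\pi^-_t$ and the total masses are $\asymp1$, we may fix all $\omega_t$ with $t\ne s$. Parametrize $\omega_s$ by the coordinates $(u,v,h)$ of $Y_{s+1}$, and fix $(v,h)$ as well.

Suppose that the event on the right occurs for some $u$ with $\|\omega_s\|\le R_s/2$. Apply Lemma 6 from time $s+1$. The values of $u$ realizing the right event have volume at most $CJ_{s+1}/J_{T_0}$. Those realizing the left event have volume at least $cJ_{s+1}/J_T$. By (5), all these values lie in a set of diameter $C/(\sqrt{n_s}\log n_s)$. On that set $\omega_s$ varies by $O(1/\log n_s)$. It thus stays in the ball of radius $R_s$, and $G(\omega_s)$ varies by a bounded factor. This proves (6).

*Step 3: families.* A path following a member of $\mathcal F$ within $\delta$ follows a member of a $\delta$-net within $C\delta$, by (H2). The events of following distinct members of a $5\delta$-net within $\delta$ are disjoint. Thus Lemma 4(a) gives (a) and (b).

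For (c), take a $\delta_1$-net $\{(x_j,T_0)\}$ of $\mathcal F_0$. Let $p_j$ be the probability of following $(x_j,T_0)$ within $C\delta_1$ by tame steps. Then $\sum p_j\ge P_z[E^{\rm tame}(\mathcal F_0,\delta_1)]$. If $\delta_1$ is small compared with $\delta_2$, such a path follows $(x',T_0)$ within $\delta_2$ for every $x'\in B_{T_0}(x_j,\delta_1)$.

Sum (6) over a $5\delta$-net of the members of $\mathcal F$ starting in this ball. The probability of following one of them is at least $cp\,p_j$. A single path can do this for only boundedly many $j$. Indeed, the corresponding disjoint balls $B_{T_0}(x_j,\delta_1)$ lie in one ball of radius $C\delta$, and they have measure comparable to that ball by (H2). Summing over $j$ proves (c). □

We now fix $\delta,\delta_1,\eta$. Choose a small neighborhood $V$ of $\mathcal A$ with $\phi_1\overline V\subset V$, and a small $\eta_1$, which serve as the thresholds of Lemma 5 for $\delta_1$. Initial sizes are henceforth large.

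Call $Z$ *good until* $T$ if $\hat Z_0\in V$, the steps before $T$ are regular, and $\sum_{t<T}|Z_t|^{-\varepsilon}\le\eta_1$. If $\eta_1$ is small enough, such a path has its composition in $V$ at all integer times up to $T$, and follows an admissible segment within $\delta_1$. Let $\mathcal G$ be the event that $Z$ is good forever. By Lemma 1, $\mathcal G\subset\mathcal C$ almost surely.

**6. The probability of failure.** If $\lambda_-<0<\lambda$, then $\Lambda'(0)<0$ and $\Lambda(s)\to\infty$ as $s\to\infty$. Hence $\Lambda$ has a unique positive zero.

THEOREM 2. *Assume* (A1)–(A4), *and let $\mathcal A$ be a hyperbolic attractor with $\lambda>0$. For every sufficiently small open neighborhood $U$ of $\mathcal A$ and all large $M$:*

(a) *if $\lambda_->0$, then $-\log\bar q_U(M)\asymp-\log q_U(M)\asymp M$;*

(b) *if $\lambda_-=0$, then $-\log\bar q_U(M)\asymp-\log q_U(M)\asymp\sqrt M$;*

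(c) *if $\lambda_-<0$, then $\bar q_U(M)\asymp M^{-\theta}$, where $\theta>0$ solves $\Lambda(\theta)=0$.*

PROOF. There are $\asymp M^{k-1}$ states in the average. Hence Theorem 1 gives (a), as well as the lower bounds on the failure probabilities in (b). For the lower bound in (c), apply Proposition 1(b) to the family of Lemma 4(e) with $T_0=0$, using a radius small enough to force $\hat z\in U$. The average probability of reaching a size at most $2\ell$ is at least $cM^{-\theta}$. Now use (A4).

*The upper bound in* (c). Let $\theta>0$ be any number with $\Lambda(\theta)\le0$. Let $\mathcal N_\ell$ count the times $T$ such that $Z$ is good until $T$ and $|Z_T|\le\ell$. Start from the uniform distribution on $\{|z|=M,\ \hat z\in U\}$, where $U\subset V$. Proposition 1(b) and Lemma 4(d) give
$$P[\mathcal N_\ell\ge j]\le D\,\ell^\theta e^{-cj}\qquad(\ell,j\ge1),\tag{7}$$
with $D=CM^{-\theta}$.

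If $\mathcal G$ fails, let $T$ be the last time until which $Z$ is good. Either $\sum_{t\le T}|Z_t|^{-\varepsilon}>\eta_1$, or step $T$ is not regular. By (2), (1) and (7),
$$P[\mathcal G^c]\le\sum_{i\ge0}\Big(P[\mathcal N_{e^i}\ge ce^{\varepsilon i/2}]+Ce^{-ci^2}E[\mathcal N_{e^i}]\Big)\le CD.\tag{8}$$
This proves (c). Note that (8) does not use (A4).

*The upper bounds on the failure probabilities in* (b). Every periodic orbit has a nonnegative integral of $f$. By (H2) and (H3), there is a $C_0$ such that $F_t\ge-C_0$ on $\mathcal A$ for all $t\geq0$.

Call a step *wild* if its error exceeds a small constant. Choose this constant so that the other steps preserve $V$ and change the size by at most a factor $K_0$. Let $K=4K_0e^{C_0}$, and define the bands
$$I(N)=\{z:\hat z\in V,\ N/K\le|z|\le N\}.$$

Since $\lambda_-=0$, we have $\Lambda\le0$ on $[0,\infty)$, and convexity gives $\Lambda(s)<0$ for all $s>0$. For a fixed initial state, Proposition 1(a) gives (7) and (8) with $D=C|z|^{d/2-\theta}$ and $\theta$ arbitrarily large. Combine this with Proposition 1(a) and Lemma 4(b), applied to the segments of length at least $K'\log|z|$ that end at a size at most $2K|z|$. For a large constant $K'$ and all large $z$ with $\hat z\in V$, we obtain
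$$P_z\big[\mathcal C,\text{ and }|Z_t|>K|z|\text{ for all integers }t\ge K'\log|z|\big]\ge1-1/|z|.\tag{9}$$
By the strong Markov property, the number of integer times spent in $I(N)$ exceeds $j\lceil K'\log N\rceil$ with probability at most $(K/N)^j$. We exclude three events.

First, a wild step may start from one of the bands $I(K^iM)$, $i\ge0$. The expected number of visits to $I(N)$ is $O(\log N)$, so this has probability at most $Ce^{-cM}$ by Lemma 1.

Second, there may be more than $b\sqrt M$ visits to $I(M)$. For each fixed $b>0$, this has probability at most $e^{-c\sqrt M}$.

Third, the errors of the steps at the first $b\sqrt M$ visits to $I(M)$, each truncated at $1$, may have a sum larger than $\eta_1$. By Lemma 1, each truncated error $\mathsf e$ satisfies $E[\exp(\sqrt M\mathsf e)\mid\text{past}]\le C$. So this event has probability at most $C^{b\sqrt M}e^{-\eta_1\sqrt M}$, which is at most $e^{-c\sqrt M}$ for small $b$.

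Outside these events, the size cannot fall below $M/K$ at an integer time. To see this, consider the first such time, and the last earlier time at which the size is at least $M/K_0$. All steps between these times start in $I(M)$, so their errors sum to at most $\eta_1$. By Lemma 5, the size drops by a factor of at most $2e^{C_0}$, which contradicts the choice of $K$.

Thus $\hat Z_t\in V$ and $|Z_t|\ge M/K$ at all integer times. By (9), $P_{Z_t}[\mathcal C]\ge1/2$ for all these times, and Lévy's zero–one law implies that $\mathcal C$ occurs. □

In case (c), the failure probability depends strongly on the initial composition. For $\hat y$ near $\mathcal A$, let $t_*$ be the first integer $t\geq0$ such that
$$\|D\phi_t(\hat y)\|\ge\min_{s=0,\dots,t}\|D\phi_s(\hat y)\|\,|\Phi_sy|^{1/2},$$
and set $N_*(y)=|\Phi_{t_*}y|$. This is the deterministic population size at the moment when the flow has amplified some demographic fluctuation to order one. The next theorem assumes $d=1$, which is automatic for $k=4$.

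THEOREM 3. *In case* (c) *of Theorem 2, suppose that $d=1$. Uniformly over $x\in U$ and states $z$ with $|z|=M$ and $|z-Mx|\le k$,*
$$q(z)=N_*(Mx)^{-\theta}(\log M)^{O(1)}.$$

PROOF. The point $x$ lies on the local strong stable manifold of some $x^*\in\mathcal A$. Let $n_t$ and $J_t$ refer to $x^*$. The two orbits converge exponentially, so $|\Phi_t(Mx)|\asymp n_t$ and $\|D\phi_t(x)\|\asymp J_t$. Define
$$a_t=\max_{s\le t}\frac{J_t}{J_s\sqrt{n_s}} .$$
Then $\kappa^{-1}\le a_{t+1}/a_t\le C$ and $a_{t_*}\asymp1$. Let $t_1$ be the first time at which $a_t\ge\ell_M^{-1/2}$. Let $s$ attain the maximum in $a_{t_1}$, and put $N=n_{t_1}$. We have
$$t_1=O(\log M),\qquad t_*-t_1=O(\log\log M),\qquad N=N_*(Mx)(\log M)^{O(1)}.$$
For $t\le t_1$, the inequality $a_t\ge n_t^{-1/2}$ gives $n_t\ge c\ell_M$. It also gives $t_1-t\le C\log n_t$, and hence $n_t\ge N^c$.

If the steps before $t_1$ are regular, then $Z$ follows $(x^*,t_1)$ within $\delta_1$. Indeed, while $Z$ stays in the charts,
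$$\|u_{t+1}\|\le\|A_t\|\big(1+C(\|u_t\|+\|v_t\|)\big)\|u_t\|+Cn_t^{-1/2}\log M,\qquad u_0=O(1/M).$$
With (4), this gives $\|u_t\|\le Ca_t\log^2M=o(1)$. A second application of (4) controls the other coordinates if $U$ is small, and closes the induction. In particular, $\sum_{t\le t_1}|Z_t|^{-\varepsilon}=o(1)$.

By (1), the steps before $t_1$ are all tame with probability $1-o(1)$. One of them fails to be regular with probability at most $CN^{-\theta}\log M$.

*Upper bound.* Let $\mathcal N_\ell$ now count only times $T\ge t_1$, and condition on the past at time $s$. If $Z$ is good until $T$, then $Z_s,\dots,Z_T$ follows an admissible segment at size $|Z_s|\asymp n_s$. This segment starts in $B_{t_1-s}(\phi_sx^*,\delta_0)$. Proposition 1(a) and Lemma 4(c),(d) give (7) with
$$D=C\sqrt{n_s}\,\frac{J_s}{J_{t_1}}N^{-\theta}=\frac{CN^{-\theta}}{a_{t_1}}\le C\ell_M^{1/2}N^{-\theta}.$$
Apply the argument of (8) to the times from $t_1$ on. We obtain $q(z)\le N^{-\theta}(\log M)^C$.

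*Lower bound.* We use the following consequence of Proposition 1(c), Lemma 4(e) with $\eta/2$, and (A4).

(∗) Let $s<T_0=O(\log M)$. Suppose that, with probability at least $1/4$, the steps before $T_0$ are tame, the sizes up to $T_0$ exceed $\ell_M$, and $|Z_{T_0}|\le N_1$. Suppose that (5) holds on the $\delta_1$-balls of the segments followed on this event. Then $q(z)\ge cN_1^{-\theta}$.

The parts of the segments before $T_0$ do not spoil admissibility, since $T_0\ell_M^{-\varepsilon}\to0$.

Suppose first that $N\ge(\log M)^{K_2}$, and take $T_0=t_1+\lceil K_1\log\log M\rceil$. For the segments concerned, the left side of (5) is at most
$$C\kappa^{T_0-t_1}J_s/J_{t_1}\le C\kappa^{T_0-t_1}\ell_M^{1/2}n_s^{-1/2}.$$
Thus (5) holds if $K_1$ is large. Under tame steps, the sizes between $t_1$ and $T_0$ are $N(\log M)^{O(1)}$, and they exceed $\ell_M$ if $K_2$ is large. Hence (∗) gives $q(z)\ge N^{-\theta}(\log M)^{-C}$.

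If $N<(\log M)^{K_2}$, it suffices to apply at time $t_1$ the crude bound
$$q(z)\ge c|z|^{-C}\qquad\text{for all }z\text{ with }\hat z\in V.$$
To prove this bound, let $|z|=M$, $s=0$ and $T_0=\lceil\log M/\log(1/\kappa)\rceil$. Then (5) holds for every segment. With probability $1-o(1)$, all steps are tame until either time $T_0$ or a size at most $\ell_M$ is reached. So either (∗) applies with $N_1=M^C$, or
$$q(z)\ge\tfrac14\min\{q(z'):\hat z'\in V,\ |z'|\le\ell_M\}.$$
Induction on $M$, started by (A4), completes the proof. □

COROLLARY 1. *Under the assumptions of Theorem 3, let $\varrho=\min_\nu\lambda(\nu)/(2\chi(\nu))<0$. Then*
$$q_U(M)=M^{-\theta\max(1+\varrho,\,0)+o(1)}.$$
*For Lebesgue almost every $x\in U$, and states with $|z|=M$ and $|z-Mx|\le k$,*
$$q(z)=M^{-\theta(1+\lambda/(2\chi(\mu)))+o(1)}.$$

REMARK. The uniform bound $K/M$ on the failure probability therefore persists when $\theta(1+\varrho)>1$, and is false when $\theta(1+\varrho)<1$.

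PROOF OF COROLLARY 1. For almost every $x$, (H1) gives $F_t/t\to\lambda$ and $t^{-1}\log J_t\to\chi(\mu)$. Hence $t_*\sim\log M/(2\chi(\mu))$, and the second formula follows.

By the definition of $\varrho$, we have $F_t\ge2\varrho\log J_t-o(t)$ uniformly on $\mathcal A$. Since $J_{t_*}\le C\sqrt M$, this gives $N_*\ge M^{1+\varrho-o(1)}$. Also $N_*\ge c$, because $a_{t_*}\asymp1$.

Conversely, Lemma 3 applied to $f-2\varrho\log J_1$ gives a point of $\mathcal A$ with $F_t=2\varrho\log J_t+o(t)$. For this point, $J_s\sqrt{n_s}=M^{1/2+o(1)}J_s^{1+\varrho}$ when $s\le t_*$. If $\varrho\ge-1$, the minimum over $s$ is $M^{1/2+o(1)}$, so $N_*=M^{1+\varrho+o(1)}$. If $\varrho<-1$, the minimum is attained at $s=t_*$ up to a factor $M^{o(1)}$, so $N_*=M^{o(1)}$. □

**7. Nonconvergence.** For a process started at size $M$, let $\mathcal D$ be the event that $|Z_t|\le\ell_M$ for some integer $t\le\log^3M$. The next lemma uses only (A1).

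LEMMA 7. *Let $\mathcal S$ be a set of states such that $P_z[\mathcal D]\ge c>0$ for all sufficiently large $z\in\mathcal S$. Then the event that $|Z_t|\to\infty$ and $Z_t\in\mathcal S$ for all large integers $t$ has probability zero.*

PROOF. Let $\psi(r)=\log\log\log(r\vee e^{e^e})$. Start from a large $z\in\mathcal S$ of size $M$. Stop at the integer time $T$ at which $\mathcal D$ first occurs, or else at $\lfloor\log^3M\rfloor$.

Since $(|Z_t|+1)e^{-mt}$ is a supermartingale, Jensen's inequality gives $E\psi(|Z_T|\vee M)\le\psi(M)+2$. Therefore
$$E\psi(|Z_T|)\le\psi(M)+2-c\big(\psi(M)-\psi(\ell_M)\big)\le\psi(M)-1 .$$
As $\psi\geq0$, iteration shows that the process almost surely leaves the set of large states of $\mathcal S$. Apply this from every integer time. □

7.1. *A necessary and sufficient condition.* The following criterion includes the critical case $\lambda=0$.

THEOREM 4. *Assume* (A1)–(A3). *Let $\mathcal A$ be a hyperbolic attractor such that $\lambda(\nu)\ne0$ for some $\nu$. Then $P[\mathcal C]>0$ if and only if $\lambda>0$ and $B(\mathcal A)$ contains an attainable point. Almost surely on $\mathcal C$,*
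$$\lim_{n\to\infty}\frac{\log|z_n|}{\tau_n}=\lambda .$$
*If $\lambda_-\le0$, then also $\liminf|z_n|/n=0$ almost surely on $\mathcal C$.*

REMARK. For these attractors, $\lambda_->0$ is thus necessary for the linear growth in Theorem 1. When all growth rates vanish, survival can depend on more than the $p_w$. For instance, if $f\equiv0$, then $|z_n|$ can be a lazy simple random walk, which a change of order $1/|z|$ in $\Pi$ makes transient.

PROOF OF THEOREM 4. *Sufficiency.* Let $\lambda>0$, and choose $\theta>0$ with $\Lambda(\theta)\le0$. By attainability and Lemma 1, the chain can reach states $z$ of arbitrarily large size $N$ with $\hat z$ arbitrarily near $\mathcal A$.

By (A2) and (A3), there are linearly independent jumps $w_1,\dots,w_k$ that have positive probability at all states within distance $cN$ of $z$. The states $z+\sum j_iw_i$ with $0\le j_i\le c'N$ can therefore be reached, and there are $\asymp N^k$ of them. By (8), the sum of $q$ over these states is $O(N^{k-\theta})$. Hence $q<1$ at one of them, and $P[\mathcal C]>0$.

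*The rate of growth.* Let $\mathcal X=\mathcal C\cap\{\liminf t^{-1}\log|Z_t|>0\}$. By (1), almost surely on $\mathcal X$ the process is good forever from some integer time on.

Fix a Lipschitz function and $\beta>0$. Consider the segments of length $T$ along which its time average differs from its $\mu$-mean by more than $\beta$. They have weight at most $Ce^{-cT}$, by Lemma 4(b) applied to this function with small $s$ of either sign. By Proposition 1(a) and the Borel–Cantelli lemma, the segments followed on $\mathcal G$ become equidistributed with respect to $\mu$. In particular, $t^{-1}\log|Z_t|\to\lambda$ on $\mathcal X$. So $P[\mathcal X]=0$ if $\lambda\le0$.

If $\lambda_-\le0$, then for each integer $T$ the set $\{F_T<1\}$ is nonempty and open in $\mathcal A$. It has positive $\mu$-measure by (H2). Hence on $\mathcal X$ there are arbitrarily large $t$ with $|Z_{t+T}|\le4e|Z_t|$.

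On the other hand, suppose that $|z_n|\ge cn$ for all large $n$. Then $\tau_{n'}-\tau_n\le c^{-1}\log(n'/n)+o(1)$. Since also $|z_n|\le Cn$, we get $|Z_{t+T}|\ge c'e^{cT}|Z_t|$ for all large $t$, with $c'$ independent of $T$. For large $T$ this is a contradiction.

*Necessity.* If $P[\mathcal C]>0$, compactness gives an attainable point of $\mathcal A$. It remains to prove that $\mathcal C=\mathcal X$ almost surely. We claim that
$$P_z[\mathcal X]+P_z[\mathcal D]\ge c_1>0\qquad\text{for all large }z\text{ with }\hat z\in V.\tag{10}$$
On $\mathcal C\setminus\mathcal X$, Lévy's law gives $P_{Z_t}[\mathcal X]\to0$. Thus (10) and Lemma 7, with $\mathcal S=\{z:\hat z\in V,\ P_z[\mathcal X]<c_1/2\}$, will finish the proof.

To prove (10), let $|z|=M$, $s=0$ and $T_0=\lceil\log M/\log(1/\kappa)\rceil$, so that (5) holds. We may assume $P_z[\mathcal D]<1/2$. Then, with probability at least $1/4$, the steps before $T_0$ are tame and the sizes up to $T_0$ lie between $\ell_M$ and $M^C$. Let $\mathcal F_0$ consist of the segments followed within $\delta_1$ on this event, and let $(x,T_0)\in\mathcal F_0$.

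Suppose $\lambda\le0$. Consider the segments of length $\lfloor\log^3M\rfloor-T_0$ along which $F_t\ge-C\log M$. Their weight tends to zero, by the ergodic theorem if $\lambda<0$ and by (H4) if $\lambda=0$. By Lemma 4(c), at least half of the measure of $B_{T_0}(x,\delta_1)$ consists of points whose size falls to $\ell_M/2$ or less between times $T_0$ and $\log^3M$. Stopped at the first such time, their segments are admissible, because $\ell_M^{-\varepsilon}\log^3M\to0$. Proposition 1(c) gives $P_z[\mathcal D]\ge c$.

Suppose $\lambda>0$. Choose $r>0$ with $\Lambda(r)+r\lambda/2\le0$. By Lemma 4(b), the segments with $F_T<\lambda T/2-K$ have weight at most $Ce^{-rK}$. For a large fixed $K$, Lemma 4(c) shows that at least half of the measure of $B_{T_0}(x,\delta_1)$ consists of points with
$$n_t\ge n_{T_0}e^{\lambda(t-T_0)/2-K}\qquad\text{for all }t\ge T_0 .$$
For large $M$, their segments of every length $T\geq T_0$ are admissible. By Proposition 1(c), with a probability bounded below independently of $T$, we have $|Z_t|\ge ce^{\lambda(t-T_0)/2}$ and $\operatorname{dist}(\hat Z_t,\mathcal A)\le2\delta$ for all integers $t\in[T_0,T]$. Let $T\to\infty$ and apply Lemma 1. This gives $P_z[\mathcal X]\ge c$. □

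7.2. *A counterexample without hyperbolicity.* By (H1), $\lambda$ is the growth rate of Lebesgue almost every orbit. It is natural to ask whether positive growth along almost every orbit suffices for establishment at an arbitrary attractor. It does not.

THEOREM 5. *There is an urn with $k=4$ and $C^\infty$ functions $p_w$, with an attractor $\mathcal A$ satisfying* (A1)–(A4), *such that:*

(a) *for some $b>0$ and Lebesgue almost every $x\in B(\mathcal A)$, $f(\phi_tx)=b$ for all large $t$;*

(b) *$P_z[\mathcal C]=0$ for every $z$.*

PROOF. We use a heteroclinic cycle with geometrically increasing passage times, as in a well-known example of Bowen. Embed $(\mathbb R/2\pi\mathbb Z)^2\times(-3,3)$ in $\operatorname{int}S_4$, with coordinates $(u,v,y)$, and consider
$$\dot u=-(2\cos v+\cos u)\sin u,\qquad\dot v=(2\cos u-\cos v)\sin v,\qquad\dot y=r(u,v)y-y^3 .$$
The first two equations have four saddles with eigenvalues $1$ and $-3$, connected in the cyclic order $o=(0,0)$, $(0,\pi)$, $(\pi,\pi)$, $(\pi,0)$. The function $I=\sin u\sin v$ satisfies
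$$\dot I=-(\cos^2u+\cos^2v)I,\qquad\cos^2u+\cos^2v\ge1-I^2 .$$

Surround each saddle by a small box in which the unstable coordinate expands at a rate between $1/2$ and $3/2$. Choose a smooth $r\le4$ that equals $4$ on the box of $o$ and $-13$ on the other boxes. Choose a smooth $f_0(y)\le1$ that equals $1$ for $|y|\le1/2$ and $-40$ for $|y|\ge1$. The region $\{|I|\le1/2,\ |y|\le5/2\}$ is trapping. Let $\mathcal A$ be its maximal invariant set.

Extend the vector field and $f_0$ from a neighborhood of this region to a smooth field $g_0$ and a smooth function $f_0$ with compact supports in $\operatorname{int}S_4$. Let $e_i$ be the standard basis vectors. For small $b>0$, define
$$p_{\pm e_i}(x)=\frac{x^i}4\pm\frac b2\big(g_0^i(x)+f_0(x)x^i\big),\qquad p_0=\frac12,\qquad\Pi(z,z+w)=p_w(\hat z),$$
with $0$ absorbing. Then (A1)–(A4) hold, $g=bg_0$ and $f=bf_0$. We speed up time by the factor $1/b$, which does not affect Lemmas 1, 2 and 7.

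(a) Almost every orbit in the basin enters the trapping region with $I\ne0$. It then visits the boxes cyclically while $I\to0$. If it enters a box with $|I|=e^{-L}$, it stays for a time $L+O(1)$ and leaves with $|I|=e^{-3L+O(1)}$. A stay of length $3L+O(1)$ at $o$ is thus preceded by a stay of length $L+O(1)$ at another saddle. Since $-13L+4\cdot3L=-L$, the integral of $r$ along the orbit tends to $-\infty$. Hence $y\to0$, which proves (a).

(b) By Lemma 7, it suffices to show that $P_z[\mathcal D]\ge c$ for all large states with $\hat z$ in the trapping region. Let $|z|=M$. By (1), with probability $1-o(1)$ all steps are regular until $\mathcal D$ occurs or time $\log^3M$ is reached. We work on this event and stop when $\mathcal D$ occurs.

We need an escape estimate. Suppose that a coordinate $\xi$ satisfies $\dot\xi/\xi\ge\rho>0$ in a region where $f_0=1$, and that the urn starts there at size $N$. By Lemma 2, for any fixed $K_1$ the first step gives $|\xi|\ge K_1N^{-1/2}$ with probability bounded below. By Lemma 1, for large $K_2$ there is a conditional probability of at least $1/2$ that, for every $j$, the $j$th later step of this stay has error at most $K_2j|Z|^{-1/2}$. The size then increases during the stay. If $K_1$ is large compared with $K_2$, summing the errors gives
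$$|\xi|\ge N^{-1/2}e^{\rho j}\quad\text{after }j\text{ further steps, as long as the stay lasts.}\tag{11}$$
We use this estimate at most five times, so the resulting probability remains bounded below.

Along the flow, $|I||Z|^{1/3}$ decreases at a rate of at least $3/4-1/3$. Under regular steps it is therefore at most $1$ after a time $O(\log M)$, and remains so. From then on, the passages between boxes take a bounded time.

In a box other than that of $o$, we have $|y|\le1/2$ after a bounded time. Applying (11) to the unstable coordinate then makes the urn leave within a time $O(\log M)$. If the urn is initially in the box of $o$, apply (11) to $y$. Unless it leaves the box, it reaches $|y|\ge1$ within a time $O(\log M)$ and then declines at rate $40$, so that $\mathcal D$ occurs.

We may thus assume that the urn enters the box of $o$ from outside by time $O(\log M)$. Let $N$ be its size at entry. Then $|v|\le CN^{-1/3}$. Apply (11) to $y$ with $\rho=3$. Within a time $\frac16\log N+O(1)$ we have $|y|\ge1$. Up to that time,
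$$|v|\le CN^{-1/3+1/4}=CN^{-1/12},\qquad|Z|\le CN^{7/6},$$
so $|v||Z|^{1/20}=o(1)$.

Afterwards, $|y|\ge1$ persists in the box, and each step multiplies the size by $e^{-40}+o(1)$. Each step also multiplies $|v||Z|^{1/20}$ by at most $e^{3/2-2}+o(1)$ and adds $o(1)$ to it. The urn therefore remains in the box until its size is at most $\ell_M$. The total time is $O(\log M)$, so $P_z[\mathcal D]\ge c$. □
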